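\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\renewcommand{\L}{\Lambda}
\newcommand{\ainf}{A_{\infty}}
\newcommand{\D}{\mathcal D_\infty(\L)}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\dege}{\leq_{\operatorname{deg}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\title[The degeneration theorem for A-infinity modules]
{A short proof of the degeneration theorem for A-infinity modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G70; Secondary 14L30, 16G10}
\keywords{A-infinity modules, Orbit closures, Derived categories}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Jensen, Madsen
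and Su which describes orbit closures in varieties of
$\ainf$-modules by exact triangles. The triangle attached to a
degeneration comes from one explicit isomorphism, a conjugate of a
partial shift of Laurent series. The converse comes from a change of
basis depending on one parameter.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we revisit degeneration in the derived category of a
finite dimensional algebra $\L$. The ground field $k$ is
algebraically closed.

A complex of $\L$-modules can be recovered, up to quasi-isomorphism,
from an $\ainf$-module structure on its homology. Such structures,
also called polydules \cite{Doc}, form an affine variety
$\M_{\L,\underline d}$ once the homology dimensions $\underline d$
are fixed, and the quasi-isomorphism classes are the orbits of an
algebraic group $\G$ (Keller \cite{Ainf}). Jensen, Madsen and Su
\cite{JMS} extended the theorem of Riedtmann \cite{Riedt} and Zwara
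\cite{Zwa} on module varieties as follows.

\begin{thm2}
For $M,N\in\M_{\L,\underline d}$, the point $N$ lies in the closure
of the $\G$-orbit of $M$ precisely when some finite dimensional
$\L$-polydule $Z$ fits into an exact triangle
$$Z\to M\oplus Z\to N\to Z[1].$$
\end{thm2}

A degeneration gives a polydule $Q$ over $k[[t]]$ with special fibre
$N$, and an isomorphism $g$ from $M((t))$ to its generic fibre. The
problem is to extract a finite dimensional $Z$ from these data. For
modules, Zwara proves that $Q/t^{n+1}Q\simeq M\oplus Q/t^nQ$ for
large $n$ by working with decompositions into submodules. Marquardt
\cite{Mar} has recently adapted his argument to complexes of
projectives, whose degenerations were studied earlier in \cite{Der}.
For polydules the image of a morphism need not be a subpolydule, and
the proof in \cite{JMS}, which draws on Yoshino \cite{Yos}, takes
place in the derived category. It shows that a morphism $M[[t]]\to Q$
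splits and that its cone has finite dimensional homology, and then
applies the octahedral axiom and the $3\times3$ lemma. Saor\'in and
Zimmermann \cite{SZ} give an axiomatic argument of the same kind,
with repeated use of the octahedral axiom.

We replace these steps by a formula. Let $s$ be the operator on
$M((t))$ which fixes the terms of order less than $r$ and multiplies
the others by $t$. It frees exactly one copy of $M$. If $r$ bounds
the pole orders of $g$ and $g^{-1}$, then
$$\begin{pmatrix} gt^r & gsg^{-1}\end{pmatrix}\colon
M\oplus Q/t^{2r}Q\longrightarrow Q/t^{2r+1}Q$$
is an isomorphism. Since it is built by composing morphisms, the
higher components of $g$ need no separate treatment, and no cone or
image has to be formed. For the converse, the proof in \cite{JMS}
first turns the triangle into an exact sequence and then constructs
cokernels over a variety of strict monomorphisms. We obtain the
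required family directly from the group action.

Several ingredients are borrowed. The family $Q$ comes from standard
curve selection \cite{Orb}. The use of the truncations $Q/t^nQ$ is
Zwara's idea, and the perturbation by a scalar in the converse is
Riedtmann's. Splittings of $M((t))$ which are only $k$-linear are
already used in \cite{Zwa}, \cite{Yos} and \cite{JMS}. What we add is
the formula above and the change of basis in the converse. No theorem
on degenerations is assumed, not even for modules.

Sections \ref{defi}--\ref{var} contain only definitions and standard
facts. The whole proof is in section \ref{orbit}, and in section
\ref{ex} we compute the isomorphism in an example.

\section{Polydules}\label{defi}

We use left modules and the signs of \cite{JMS}. Tensor products are
over $k$, and $\mu$ is the multiplication of $\L$.

\subsection{Modules}

Let $M$ be a graded vector space with linear maps
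$m_n\colon\L^{\otimes n-1}\otimes M\to M$ of degree $2-n$, for
$n\geq1$. For a family $x$ of linear maps
$x_n\colon\L^{\otimes n-1}\otimes M\to W$ write
\begin{align*}
\partial_n(x)={}&\sum_{i=1}^n(-1)^{i(n-1)}
x_{n-i+1}(1^{\otimes n-i}\otimes m_i)\\
&+\sum_{j=1}^{n-2}(-1)^j
x_{n-1}(1^{\otimes n-j-2}\otimes\mu\otimes1^{\otimes j}).
\end{align*}
We call $M$ a \emph{polydule} if $\partial_n(m)=0$ for all $n$ and
$M$ is strictly unital, that is, $m_2(1,-)$ is the identity and the
$m_n$ with $n\geq3$ vanish when one of their arguments is $1\in\L$.
It is \emph{minimal} if $m_1=0$. A \emph{subpolydule} is a graded
subspace stable under all $m_n$.

\subsection{Morphisms and compositions}

A \emph{premorphism} $f\colon M\to N$ of graded spaces is a family of
linear maps $f_n\colon\L^{\otimes n-1}\otimes M\to N$ of degree
$1-n$ which vanish when one of their arguments is $1\in\L$.
Premorphisms have the bilinear and associative composition
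\begin{equation}\label{comp}
(fg)_n=\sum_{i=1}^n(-1)^{(i-1)n}f_{n-i+1}(1^{\otimes n-i}\otimes g_i).
\end{equation}
Solving recursively for an inverse shows that $f$ is invertible if
and only if $f_1$ is bijective. If $f_n=0$ for $n>1$, we call $f$
\emph{strict} and identify it with $f_1$.

A premorphism between polydules is a \emph{morphism} if
\begin{equation}\label{mor}
\partial_n(f)=\sum_{i=1}^n(-1)^{(i-1)n}
m_{n-i+1}(1^{\otimes n-i}\otimes f_i)\qquad\text{for all }n.
\end{equation}
Linear combinations, composites and inverses of morphisms are
morphisms. A strict morphism is just a graded map commuting with all
$m_n$. An \emph{exact sequence of polydules} is a sequence of strict
morphisms which is exact on the underlying spaces.

For graded subspaces $M'\subseteq M$ and $N'\subseteq N$ we write
$$f(M')\subseteq N'\quad\text{if}\quad
f_n(\L^{\otimes n-1}\otimes M')\subseteq N'\text{ for all }n.$$
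By \eqref{comp}, such inclusions can be composed just as for linear
maps. If $f$ is a morphism and $M'$, $N'$ are subpolydules with
$f(M')\subseteq N'$, then $f$ induces morphisms $M'\to N'$ and
$M/M'\to N/N'$.

\section{The derived category}

The derived category $\D$ has the polydules as objects and the
homotopy classes of morphisms as maps. It is triangulated, and
equivalent to the usual derived category of $\L$. Homology is taken
with respect to $m_1$. We need the following basic facts.

\begin{itemize}
\item[(D1)] A morphism $f$ is invertible in $\D$ if and only if $f_1$
is bijective on homology \cite[4.2]{Ainf}, \cite[2.4.1.1]{Doc}.
\item[(D2)] A short exact sequence of polydules extends to an exact
triangle \cite[5.2]{Ainf}, and an exact triangle gives a long exact
sequence in homology.
\item[(D3)] Every polydule is isomorphic in $\D$ to a minimal one
\cite[3.3.1.7]{Doc}.
\end{itemize}

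\section{The variety and the group}\label{var}

We recall the objects appearing in the theorem, see \cite[4.3]{Ainf}
and \cite[section 3]{JMS}. Let $W$ be a finite dimensional graded
space. For degree reasons, a polydule structure on $W$ or a
premorphism $W\to W$ is given by finitely many matrix entries, which
we call its \emph{coordinates}. The minimal polydule structures on
$W$ form an affine variety $\M_W$. The invertible premorphisms
$W\to W$ form an algebraic group $\G_W$, which is an open subset of
an affine space. It acts regularly on $\M_W$: the point $g*M$ is the
unique structure for which $g\colon M\to g*M$ is a morphism, and is
computed recursively from \eqref{mor}. By (D1), two points are in the
same orbit if and only if they are isomorphic in $\D$.

Fix a finite dimensional graded space $V$ of graded dimension
$\underline d$, and put $\M=\M_{\L,\underline d}=\M_V$ and
$\G=\G_V$. We write $M\dege N$ if $N\in\overline{\G*M}$.

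Let $R=k[[t]]$ and $K=k((t))$. A point of $\M$ with coordinates in
$K$ is a minimal polydule structure on $V((t))=V\otimes K$ with
$K$-linear operations. In particular $M\in\M$ gives the polydule
$M((t))$, whose operations act on each coefficient of a Laurent
series separately. An element $g\in\G(K)$ is an isomorphism
$M((t))\to g*M$ with $K$-linear components. We regard all of these as
$\L$-polydules, so other morphisms between them need only be
$k$-linear.

\section{Characterisation of orbit closure}\label{orbit}

We begin with curve selection. It is well known, compare
\cite[1.2]{Orb}, and we include the usual argument.

\begin{lem}\label{curve}
If $M\dege N$, then there is $g\in\G(K)$ such that $Q=V[[t]]$ is a
subpolydule of $g*M$ and $Q/tQ=N$.
\end{lem}

\begin{proof}
View $\G$ as an open subset of a projective space $\mathbb P$. The
graph $\Gamma=\{(h,h*M)\mid h\in\G\}$ is irreducible, and it is open
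in its closure $Y\subseteq\mathbb P\times\M$. The image of $Y$ in
$\M$ is closed, so some $y\in Y$ lies over $N$. If $y\in\Gamma$, take
$g$ constant. Otherwise choose an irreducible curve in $Y$ through
$y$ and a point of $\Gamma$. This is possible because any two points
of an irreducible variety lie on an irreducible curve
\cite[\S6, Lemma]{Mum}. Completing the normalisation of the curve at
a point over $y$ gives a map $\Spec R\to Y$ which sends the closed
point to $y$ and the generic point into $\Gamma$. The resulting
$K$-point is a pair $(g,g*M)$ in which $g*M$ has coordinates in $R$
and reduces to $N$ modulo $t$.
\end{proof}

The next result takes place entirely in the category of polydules.

\begin{thm}[``Zwara direction'']\label{zwar}
Let $M,N\in\M$ with $M\dege N$. Then there is an exact sequence
$0\to Z\to E\to N\to0$ of finite dimensional minimal polydules with
$E\simeq M\oplus Z$.
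\end{thm}

\begin{proof}
Take $g$ and $Q$ as in Lemma \ref{curve}, and put $L=g*M$ and
$Q_n=Q/t^nQ$. Choose $r\geq0$ such that the coordinates of $g$ and
$g^{-1}$ lie in $t^{-r}R$. The sequence
$$0\to Q_{2r}\xrightarrow{\ t\ }Q_{2r+1}\to N\to0$$
is exact, so it suffices to prove that
$M\oplus Q_{2r}\simeq Q_{2r+1}$.

The maps
$$\iota(v)=vt^r,\qquad
s\Bigl(\sum_i v_it^i\Bigr)=\sum_{i<r}v_it^i+\sum_{i\geq r}v_it^{i+1}$$
form a strict isomorphism
$(\iota\ \ s)\colon M\oplus M((t))\to M((t))$. Hence $\psi=g\iota$
and $\phi=gsg^{-1}$ form an isomorphism
$$(\psi\ \ \phi)\colon M\oplus L\to L.$$

Let $P=t^rV[[t]]\subseteq M((t))$. The maps $\iota$ and $s-1$ take
values in $P$, and $s-t$ vanishes on $P$. By the choice of $r$ we
have $g(P)\subseteq Q$ and $g^{-1}(t^{2r}Q)\subseteq P$. As
$\phi-1=g(s-1)g^{-1}$ and $\phi-t=g(s-t)g^{-1}$, it follows that
\begin{equation}\label{key}
\psi(M)\subseteq Q,\qquad(\phi-1)(L)\subseteq Q,\qquad
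(\phi-t)(t^{2r}Q)=0.
\end{equation}
Thus $\phi(Q)\subseteq Q$ and $\phi(t^{2r}Q)\subseteq t^{2r+1}Q$, and
$(\psi\ \ \phi)$ induces a morphism
$$\theta\colon M\oplus Q_{2r}\to Q_{2r+1}.$$
Any $y\in Q$ can be written as $\psi_1v+\phi_1x$ with $v\in M$ and
$x\in L$, and then $x=y-\psi_1v-(\phi_1-1)x$ lies in $Q$ by
\eqref{key}. So $\theta_1$ is surjective. Both sides have dimension
$(2r+1)\dim V$, so $\theta_1$ is bijective and $\theta$ is an
isomorphism.
\end{proof}

For the converse we perturb by a scalar, as in \cite[3.4]{Riedt}, and
let the group make the perturbed morphism strict.

\begin{thm}[``Riedtmann direction'']\label{riedt}
Let $M,N\in\M$, and let $Z\to M\oplus Z\to N\to Z[1]$ be an exact
triangle in which $Z$ has finite dimensional total homology. Then
$M\dege N$.
\end{thm}

\begin{proof}
By (D3) we may take $Z$ minimal, and hence finite dimensional.
Represent the first map of the triangle by a morphism
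$u=\binom{\alpha}{\beta}$. The long exact sequence gives
$N\simeq\Coker u_1\oplus(\Ker u_1)[1]$ as graded spaces, so
$\dim N=\dim M+2\dim\Ker u_1$. Therefore $u_1$ is injective and its
cokernel has graded dimension $\underline d$. Let $W=V\oplus Z$ be
the space underlying $M\oplus Z$, and choose a graded linear map
$j\colon V\to W$ such that $(j\ \ u_1)\colon W\to W$ is bijective.

For $c\in k$ consider the morphism and the premorphism
$$u(c)=\binom{\alpha}{\beta+c}\colon Z\to M\oplus Z,\qquad
\gamma(c)=(j\ \ u(c))\colon W\to W.$$
The set $U=\{c\in k\mid\gamma(c)\in\G_W\}$ is open and contains $0$.
For $c\in U$ put
$$E_c=\gamma(c)^{-1}*(M\oplus Z)\in\M_W.$$
The morphism $\gamma(c)^{-1}u(c)\colon Z\to E_c$ is the strict
inclusion of the second summand of $W$. So $Z$ is a subpolydule of
$E_c$, and by (D2) the quotient $N_c=E_c/Z\in\M$ is a cone of $u(c)$.
In particular $N_0\simeq N$. The coordinates of $N_c$ are among those
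of $E_c$, so $c\mapsto N_c$ is a regular map $U\to\M$.

If $-c$ is not an eigenvalue of $\beta_1$, then
$\left(\begin{smallmatrix}1&\alpha\\0&\beta+c\end{smallmatrix}\right)$
is an automorphism of $M\oplus Z$ which carries the inclusion of $Z$
to $u(c)$, so the cone of $u(c)$ is isomorphic to $M$. Thus
$N_c\in\G*M$ for all but finitely many $c\in U$. Hence $N_0$, and
with it $N$, lies in $\overline{\G*M}$.
\end{proof}

In view of (D2), Theorems \ref{zwar} and \ref{riedt} prove the
theorem in the introduction. They also give the longer form stated in
\cite[Theorem 5.5]{JMS}.

\begin{thm}\label{rizw}
For $M,N\in\M_{\L,\underline d}$ the following conditions are
equivalent.
\begin{itemize}
\item[(a)] $M\dege N$.
\item[(b)] Some polydule $Z$ with finite dimensional total homology
fits into an exact triangle $Z\to M\oplus Z\to N\to Z[1]$.
\item[(c)] There are finite dimensional minimal polydules
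$M'\simeq M$ and $Z'\simeq Z''$ and an exact sequence
$0\to Z''\to M'\oplus Z'\to N\to0$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (a). Adding $M$ to the first two terms of the sequence in
Theorem \ref{zwar} gives $0\to M\oplus Z\to M\oplus E\to N\to0$,
which has the form required in (c). Next, (c) implies (b) by (D2),
and (b) implies (a) by Theorem \ref{riedt}.
\end{proof}

\begin{remark}
The polydule $Z=Q_{2r}$ has graded dimension $2r\underline d$, so it
lives in the same degrees as $M$. When $V$ is concentrated in degree
$0$ we therefore recover the Riedtmann--Zwara theorem for modules.
Moreover, the exact sequence
$0\to N\xrightarrow{t^{2r}}Q_{2r+1}\to Q_{2r}\to0$ shows that the
same $Z$ also fits into an exact triangle
$N\to M\oplus Z\to Z\to N[1]$.
\end{remark}

\section{An example}\label{ex}

Let $\L=k[x]/(x^2)$, and let $V$ have basis vectors $e,e'$ in degree
$0$ and $w$ in degree $-1$. Write $X(p,q)$ for the polydule with
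$$m_2(x,e)=pe',\qquad m_3(x,x,e)=qw,$$
all other values of the maps $m_n(x,\dots,x,-)$ on the basis being
zero. Let $M=X(1,0)=\L\oplus k[1]$ and $N=X(0,1)$. Define
$g\in\G(K)$ by
$$g_1=\operatorname{diag}(1,t,1),\qquad g_2(x,e)=0,\qquad
g_2(x,e')=w.$$
Then $g*M=X(t,1)$, which reduces to $N$, and we can take $r=1$. The
isomorphism $\theta\colon M\oplus Q_2\to Q_3$ is given on $M$ by
$$\psi_1\colon e,\ e',\ w\ \mapsto\ te,\ t^2e',\ tw,\qquad
\psi_2(x,e)=0,\qquad\psi_2(x,e')=tw,$$
and on $Q_2$ by the strict map
$$e,\ te,\ e',\ te',\ w,\ tw\ \mapsto\ e,\ t^2e,\ e',\ te',\ w,\ t^2w.$$
The operation $m_3(x,x,-)$ has rank $2$ on $M\oplus Q_2$ and rank $3$
on $Q_3$. So there is no strict isomorphism between these two
polydules, and the higher component supplied by the formula is
needed.

\end{document}
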